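\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{booktabs}

\begin{document}

\title{On planetary orbits and the dark sector for arbitrary ungravity dimension and arbitrary entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Planetary precession has been used to argue against ungravity with $d_U=3/2$ as the origin of dark energy, and against a volumetric entropy as the origin of flat rotation curves. We remove the restriction to particular models from both statements. For ungravity we derive a precession inequality valid for every scaling dimension, coupling and eccentricity. With the orbit of Mars, it limits the ungravity share of the cosmic energy density to $1.5\times10^{-10}$. For entropic gravity the same method excludes flat rotation curves for all entropies with slope $dS/dA$ concave in the radius, but other entropies escape the planetary test. These are covered by a sum rule that links a rotation curve to the expansion rate before recombination. With the Verlinde force and the Clausius form of the Friedmann equation, any entropy--area relationship that reproduces the lensing rotation curves without dark matter gives a sound horizon above 240 Mpc. The measured value is $143\pm4$ Mpc.
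\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) describes the solar system with great accuracy, but on larger scales it needs dark matter and dark energy. One response starts from the thermodynamic character of the field equations~\cite{jacobson} and treats gravity as an entropic force~\cite{verlinde}. A change in the entropy--area relationship then alters both Newton's law~\cite{modesto} and the Friedmann equation~\cite{cai}. This has been proposed as a source of cosmic acceleration~\cite{saldana,nojiri} and, most recently, as a substitute for dark matter~\cite{benkrane,shamari}.

A second proposal comes from particle physics. A scale-invariant hidden sector~\cite{georgi} of dimension $d_U$ adds a power law to the gravitational potential~\cite{goldberg}, with an associated length $R_G$. The corresponding black hole was found in~\cite{gaete}. From its thermodynamics, D\'{\i}az-Barr\'on and Sabido~\cite{barron} obtained a cosmological constant $\Lambda_{eff}\sim R_G^{-2}$ for particular dimensions and asked whether it persists for the others. The ungravity precession is known to first order in the coupling~\cite{das}, as is that of any central perturbation~\cite{adkins}. First order is not enough here, since for $R_G$ of cosmological size the ungravity term is not small in the solar system.

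P\'erez-Cu\'ellar and Sabido~\cite{source,gemma} confronted both proposals with planetary orbits. In~\cite{source} they found, perturbatively and for $d_U=3/2$, that $R_G$ is too small to give the observed $\Lambda$. They also found that an entropy with a volumetric term cannot fit both Mercury and galactic rotation curves. Our goal is to decide these two questions for all $d_U$ and all entropies. The planetary arguments of~\cite{source} do not extend as they stand, and we give a counterexample in each case.

Section~\ref{sec:un} derives the precession inequality and the bound on ungravity dark energy. Section~\ref{sec:ent} treats entropic gravity, first with planets alone and then with the sum rule. Section~\ref{sec:disc} discusses the results and their assumptions. We set $c=\hbar=k_B=1$.

\section{Ungravity Contributions to the Precession and to Dark Energy}
\label{sec:un}

We take the metric $-g_{00}=g_{rr}^{-1}=1-2MG(r)/r$, with
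\begin{equation}
G(r)=G_0\Big[1+\sigma\sum_i\Big(\frac{R_i}{r}\Big)^{n_i}\Big],\qquad n_i=2d_i-2>0,\qquad \sigma=\pm1 .
\label{eq:G}
\end{equation}
The sum runs over any finite number of sectors, with arbitrary lengths $R_i>0$ and dimensions $d_i>1$. One sector with $\sigma=+1$ is the solution of~\cite{gaete}, and one with $\sigma=-1$ is the metric used in~\cite{source}.

Let $u=1/r$ and $\psi(u)=MuG(1/u)$. A timelike geodesic with energy $E$ and angular momentum $L$ per unit mass obeys
\begin{equation}
\Big(\frac{du}{d\phi}\Big)^2=\frac{E^2-1}{L^2}-u^2+2\Big(\frac1{L^2}+u^2\Big)\psi(u).
\label{eq:orbit}
\end{equation}
Consider a bound orbit with simple turning points $u_\pm=(1\pm e)/p$, where $0<e<1$, and aphelion $r_a=1/u_-$. We separate from $\psi$ its chord between these points,
\begin{equation}
\psi(u)=\psi_0+mu+(u-u_-)(u-u_+)\Psi(u).
\label{eq:chord}
\end{equation}
Here $m$ is the average of $\psi'$ over $[u_-,u_+]$. It is the gravitational mass felt by the planet, so we define the measured Newton constant by $G_N=m/M$. The function $\Psi$ is a second divided difference. By the Hermite--Genocchi formula~\cite{deboor},
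\begin{equation}
\Psi(u)=\tfrac12\langle\psi''(U)\rangle,\qquad U=t_1u_-+t_2u_++t_3u,
\label{eq:HG}
\end{equation}
where the average is uniform over $t_j\ge0$, $t_1+t_2+t_3=1$. With Darwin's variable~\cite{darwin}, $u=(1+e\cos\chi)/p$, we have
\begin{equation}
\langle U\rangle=\frac wp,\qquad w=1+\frac e3\cos\chi .
\end{equation}

After inserting Equation~(\ref{eq:chord}) in Equation~(\ref{eq:orbit}), the terms without $\Psi$ form a cubic that vanishes at $u_\pm$. Matching its coefficients gives
\begin{equation}
\frac{mp}{L^2}=1-2\psi_0-\frac mp(3+e^2)
\label{eq:L}
\end{equation}
and $(du/d\phi)^2=(u_+-u)(u-u_-)K$, where
\begin{equation}
K=K_S-Z,\qquad K_S=1-\frac{6mw}{p},\qquad Z=2\psi_0+2\Big(\frac1{L^2}+u^2\Big)\Psi .
\end{equation}
The function $K_S$ belongs to the Schwarzschild orbit with mass $m$ and the same turning points. The precession per revolution in excess of GR is therefore exactly
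\begin{equation}
\Delta=2\int_0^\pi\left[(K_S-Z)^{-1/2}-K_S^{-1/2}\right]d\chi .
\label{eq:Delta}
\end{equation}

We now bound $Z$. We assume only that the total field on the orbit is weak: $|\psi(u_-)|\le\varepsilon$ and $0<mu_+\le\varepsilon$, with $\varepsilon=10^{-7}$. The ungravity term may dominate the Newtonian one. It follows that $|\psi_0|\le2\varepsilon$ and $0<K_S<1$, and Equation~(\ref{eq:L}) gives $L^{-2}\ge(1-8\varepsilon)/(mp)$.

Since $\psi(0)=0$, we have $\psi_0=-u_-u_+\Psi(0)$. For a single power $u^{1+n}$ and $u_-\le u\le u_+$ there are two cases:
\begin{itemize}
\item If $n\ge1$, the second derivative is nondecreasing, so $\Psi(0)\le\Psi(u)$.
\item If $n<1$, then $\Psi(0)=(u_+^n-u_-^n)/(u_+-u_-)\le nu_-^{n-1}$, while $\Psi(u)\ge nu_+^{n-1}/2$.
\end{itemize}
In both cases $\Psi(0)\le2(u_+/u_-)\Psi(u)$. All the sectors enter with the same sign, so along the orbit $\sigma\Psi>0$ and
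\begin{equation}
|\psi_0|\le2u_+^2|\Psi(u)| .
\label{eq:psi0}
\end{equation}
Using also $2u_+^2\le4\varepsilon/(mp)$, we obtain
\begin{equation}
\sigma Z\ge\frac{2\kappa|\Psi|}{mp},\qquad \kappa=1-12\varepsilon .
\label{eq:Z}
\end{equation}

The strength of ungravity at aphelion is measured by
\begin{equation}
\eta=\frac{|u_-\psi''(u_-)|}{m}=\frac{G_0}{G_N}\sum_in_i(1+n_i)\Big(\frac{R_i}{r_a}\Big)^{n_i}.
\label{eq:eta}
\end{equation}
The quantity $|u\psi''(u)|$ increases with $u$. Equation~(\ref{eq:HG}) and Jensen's inequality then give $2|\Psi|\ge m\eta\langle1/U\rangle\ge m\eta p/w$, and hence $\sigma Z\ge\kappa\eta/w$.

Next, $\sigma[(k-Z)^{-1/2}-k^{-1/2}]$ decreases with $k$, so replacing $K_S$ by $1$ in Equation~(\ref{eq:Delta}) lowers $\sigma\Delta$. Replacing $Z$ by $\sigma\kappa\eta/w$ lowers it again. Finally, $\sigma(1-\sigma\kappa\eta/w)^{-1/2}$ is convex in $w$, and the mean of $w$ over $\chi$ is $1$. Jensen's inequality yields
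\begin{equation}
\boxed{\;\sigma\Delta\ \ge\ 2\pi\left|(1-\sigma\kappa\eta)^{-1/2}-1\right|\;}
\label{eq:main}
\end{equation}
for all dimensions, lengths and eccentricities. For $e\to0$ and $\varepsilon\to0$ this becomes an equality, namely Newton's formula for nearly circular orbits. For one weak sector with $d_U=3/2$ and $\sigma=-1$, Equation~(\ref{eq:Delta}) gives $\Delta\approx-2\pi R_G/p$, the leading term found in~\cite{source}.

To use an observed precession with $|\Delta|<2\pi$, define
\begin{equation}
\delta=\left|(1+\Delta/2\pi)^{-2}-1\right|\approx|\Delta|/\pi .
\end{equation}
Equation~(\ref{eq:main}) says that $\kappa\eta\le\delta$. The same argument with a constant in place of $\kappa\eta/w$ shows that $\min|Z|\le\delta$. Since $MG(r_a)=m+\psi_0/u_-$, Equations~(\ref{eq:psi0}) and (\ref{eq:Z}) imply
\begin{equation}
\left|\frac{G(r_a)}{G_N}-1\right|\le\frac{C\delta}{\kappa},\qquad C=\frac{(1+e)^2}{1-e}.
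\end{equation}
We take $C\delta<\kappa$. By Equations~(\ref{eq:G}) and (\ref{eq:eta}), $|dG/d\ln r|\le\eta G_N$ at $r_a$. Thus $|d\ln G/d\ln r|$ is there at most
\begin{equation}
\eta_0=\frac{\delta}{\kappa-C\delta}.
\end{equation}
This slope cannot grow farther out. For $\sigma=+1$, $G$ is decreasing and log-convex in $\ln r$, being a sum of exponentials. For $\sigma=-1$, $G$ increases while $|dG/d\ln r|$ decreases. For all $r\ge r_a$ we therefore have
\begin{equation}
\left|\frac{d\ln G}{d\ln r}\right|\le\eta_0,\qquad
\left|\ln\frac{G(r)}{G_N}\right|\le\eta_0\Big(C+\ln\frac r{r_a}\Big).
\label{eq:run}
\end{equation}

For Mars, $e=0.0934$, $p=2.26\times10^{11}$ m, $r_a=2.49\times10^{11}$ m, and the period is $1.881$ yr. The EPM2011 ephemeris gives a residual precession of $-0.00020\pm0.00037$ mas/yr~\cite{pitjeva}. At three standard deviations, $|\Delta|\le1.21\times10^{-11}$ rad,\footnote{The GR precession is $6\pi m/p=1.2\times10^{-7}$ rad. The quoted limit includes an allowance for a relative difference of $10^{-6}$ between $m$ and the ephemeris value of $GM_\odot$.} and
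\begin{equation}
\delta\le\eta_0\le3.9\times10^{-12},\qquad C<1.32 .
\label{eq:mars}
\end{equation}

Let us turn to cosmology. A black hole of radius $r$ has mass $M=r/2G$ and temperature $T=(1-rG'/G)/4\pi r$. The first law gives $dS/dA=1/4G(r)$, as in~\cite{barron}. For a flat universe with Hubble radius $R_H=1/H$, the Clausius relation at the horizon gives~\cite{cai,nojiri}
\begin{equation}
s(R_H)\,\dot H=-4\pi G_N(\rho+P),\qquad s(R)=4G_N\frac{dS}{dA}\bigg|_{A=4\pi R^2}.
\label{eq:Hdot}
\end{equation}
With $\dot\rho=-3H(\rho+P)$ this becomes
\begin{equation}
\frac{8\pi G_N}{3}\,d\rho=s(R_H)\,d(H^2).
\label{eq:fried}
\end{equation}
The integration constant is an ordinary cosmological constant. If ungravity is to explain $\Lambda$, this constant must vanish, as it does in~\cite{barron}. Here $s=G_N/G$, so the fraction $\Omega_U=1-8\pi G_N\rho/3H^2$ supplied by ungravity obeys
\begin{equation}
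1-\Omega_U=\int_0^1\frac{G_N}{G(R_H/\sqrt y)}\,dy .
\label{eq:OmU}
\end{equation}
Inserting Equation~(\ref{eq:run}), we find for $R_H\ge r_a$
\begin{equation}
|\ln(1-\Omega_U)|\le\eta_0\Big(C+\ln\frac{R_H}{r_a}\Big)-\ln\Big(1-\frac{\eta_0}2\Big).
\label{eq:Ombound}
\end{equation}
Today $R_H<1.4\times10^{26}$ m, so $\ln(R_H/r_a)<34$. From the first minutes of the universe until the present, and for every choice of parameters in Equation~(\ref{eq:G}),\footnote{If the horizon temperature is multiplied by the black hole factor $1-rG'/G$, the bound grows by about $\eta_0$ and Equation~(\ref{eq:result1}) still holds.}
\begin{equation}
\boxed{\;|\Omega_U|<1.5\times10^{-10}.\;}
\label{eq:result1}
\end{equation}
For dust, Equations~(\ref{eq:Hdot}) and (\ref{eq:OmU}) give $-\dot H/H^2=\frac32\int_0^1G(R_H)\,dy/G(R_H/\sqrt y)$. The deceleration parameter thus differs from $1/2$ by less than $3\times10^{-12}$.

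No bound on $R_G$ could have given this result for all dimensions. Take one sector with $\sigma=+1$, $R_G=1/H_0$ and $d_U-1=10^{-12}$. Then $\eta\approx10^{-12}$ and $\Delta\approx\pi\eta$, which Mars allows. For such small $n$ the slope of $G$ is nearly constant out to $R_H$, so the logarithm in Equation~(\ref{eq:Ombound}) is attained.

We can also answer the question raised in~\cite{barron}. For $\sigma=+1$ the integrand in Equation~(\ref{eq:OmU}) is positive, and so is the one in Equation~(12) of that paper. Hence $\rho=0$ forces $H=0$, and there is no de Sitter limit for any $d_U$.\footnote{For $d_U=3/2$ and $x=RH/\pi^2$, with $R$ their length scale, the right-hand side of Equation~(15) of~\cite{barron} is $H^2[\frac12+x+O(x^2)]$. Their Equation~(16) omits a term $4xH^2$ and reads $H^2(\frac12-3x)$. Its zero at $x=1/6$ is the reported $\Lambda_{eff}$.} Equation~(\ref{eq:result1}) goes further, since it covers both signs and also excludes a transient effect of observable size.

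\section{Entropic Contributions to the Precession and to the Sound Horizon}
\label{sec:ent}

In entropic gravity a mass $M$ produces the acceleration~\cite{modesto,source}
\begin{equation}
g(R)=\frac{G_NM}{R^2}\,s(R).
\label{eq:force}
\end{equation}
The function $s$ is the slope of the total entropy defined in Equation~(\ref{eq:Hdot}). It is normalized to $1$ at planetary distances, and we assume that it is positive and continuous. As in~\cite{source}, we compute the entropic precession in the Newtonian limit and add it to that of GR. Equations~(\ref{eq:chord}) and (\ref{eq:HG}) then apply with $\psi'(u)=G_NMs(1/u)$, and
\begin{equation}
1+\frac\Delta{2\pi}=\frac1\pi\int_0^\pi\Big(1-\frac{2\Psi}{mp}\Big)^{-1/2}d\chi .
\label{eq:newt}
\end{equation}

Suppose first that $s$ is continuously differentiable and concave from perihelion outwards. This class contains the volumetric model, the Barrow entropy, and every positive combination of powers $A^\nu$ with $1\le\nu\le3/2$. Negative subleading terms such as $-\ln A$ may be added.

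Let $k=s'(r_a)$. If $k\le0$, then $s(R)\le s(r_a)$ for $R\ge r_a$. If $k>0$, concavity gives $s'\ge k$ on the orbit. Hence $\psi''\le-G_NMk/u^2$ and $m\le G_NMs(r_a)$. Equation~(\ref{eq:HG}) and Jensen's inequality give
\begin{equation}
-\frac{2\Psi}{mp}\ge\frac{a}{w^2},\qquad a=\frac{kp}{s(r_a)} .
\end{equation}
Since $w/\sqrt{w^2+a}$ is concave in $w$, Equation~(\ref{eq:newt}) implies $1+\Delta/2\pi\le(1+a)^{-1/2}$, that is, $a\le\delta$. A concave function lies below its tangent, so in both cases
\begin{equation}
\boxed{\;\frac{s(R)}{s(r_a)}\le1+\delta\,\frac{R-r_a}{p}\qquad(R\ge r_a).\;}
\label{eq:result2}
\end{equation}
The volumetric model saturates this bound as $e\to0$. With Equation~(\ref{eq:mars}), no entropy in the class strengthens gravity by more than $0.6\%$ at 10 kpc or $6\%$ at 100 kpc. For a positive volumetric term $\epsilon(A/2l_P^2)^{3/2}$ we get $\epsilon<4\times10^{-59}$, compared with $2.8\times10^{-58}$ from Mercury in~\cite{source}.

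Without concavity the planetary test can be evaded. The four-parameter entropy of~\cite{nojiri}, which is also studied in~\cite{source}, gives for $\alpha_-=0$, $\beta=3/2$ and $\gamma=\alpha_+$
\begin{equation}
s(R)=\sqrt{1+R^2/\ell^2},\qquad \ell^2=\frac{3l_P^2}{2\pi\alpha_+}.
\label{eq:SM}
\end{equation}
This is the Sharma--Mittal model whose flat rotation curves, $v^2=G_NM/\ell$, were noted in~\cite{benkrane}. Here $s\ge1$ and $0\le s'\le R/\ell^2$, so Equation~(\ref{eq:newt}) gives $|\Delta|\le\pi r_a^3/(p\ell^2)$. For $\ell\ge1$ kpc this is below $10^{-14}$ rad for every planet out to Saturn. The case $\beta=3/2$ was discarded in~\cite{source} by means of a large-$R$ expansion, which does not hold in the solar system when the crossover length is galactic.

To treat all entropies we use a different observation. Before recombination, the Hubble radius grows through the same distances at which rotation curves are measured. The same values of $s$ then appear in Equations~(\ref{eq:fried}) and (\ref{eq:force}). Let $X=8\pi G_N\rho/3$. Since $s>0$, $R_H$ increases with time, and between any two epochs
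\begin{equation}
X\big|_{R_H=R'}-X\big|_{R_H=R''}=2\int_{R'}^{R''}\frac{s(R)}{R^3}\,dR .
\label{eq:Xint}
\end{equation}
Any cosmological constant drops out. For a point mass, $s=v^2R/G_NM$, with $v(R)$ the circular speed. The entropy can thus be eliminated:
\begin{equation}
\boxed{\;\rho\big|_{R_H=R'}-\rho\big|_{R_H=R''}=\frac{3}{4\pi G_N^2M}\int_{R'}^{R''}\frac{v^2(R)}{R^2}\,dR .\;}
\label{eq:sum}
\end{equation}
One rotation curve determines a stretch of the expansion history, whatever the form of $S(A)$.

The finite size of the galaxy can be included without further assumptions on $s$. Let the mass lie within a radius $b$ and act by superposition of Equation~(\ref{eq:force}); the point mass is the case $b=0$. Suppose that
\begin{equation}
v^2(R)\ge\frac{G_NM}{\ell}\qquad\text{for } R_1\le R\le R_2,\qquad R_1>b .
\label{eq:flat}
\end{equation}
Along a radial ray, the distance $D$ to a mass element increases with $R$ and satisfies $|D-R|\le b$. That element contributes $G_N\,dM\,s(D)D^{-2}\,dD/dR$ to the radial acceleration $v^2/R$. We multiply by $1/(R+b)\le1/D$ and integrate from any $R'\in[R_1,R_2]$ to $R_2$:
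\begin{equation}
\int_{R'-b}^{R_2+b}\frac{s(D)}{D^3}\,dD\ge\frac1\ell\int_{R'}^{R_2}\frac{dR}{R(R+b)}
\ge\frac1\ell\Big(\frac1{R'+b/2}-\frac1{R_2+b/2}\Big).
\label{eq:ext}
\end{equation}

Now define, at redshift $z$,
\begin{equation}
Y(z)=\Big[\frac1{R_2}+\frac\ell2X(z)\Big]^{-1}.
\end{equation}
Assume that $Y>R_1+b/2$ and that $R_H<Y-3b/2$. We can then choose $R'$ with $\max(R_1,R_H+b)\le R'<Y-b/2$. The Hubble radius later reaches $R_2+b$, at a nonnegative density. Equations~(\ref{eq:Xint}) and (\ref{eq:ext}) therefore give $X>(2/\ell)(1/Y-1/R_2)=X$, a contradiction. We conclude that
\begin{equation}
\frac1{H(z)}\ge Y(z)-\frac{3b}2\qquad\text{whenever } Y(z)>R_1+\frac b2 .
\label{eq:RH}
\end{equation}

Weak lensing by isolated galaxies gives circular speeds that are flat at least from $R_1=50$ kpc to $R_2=300$ kpc~\cite{mistele}. The lowest mass bin has baryonic mass $10^{10.10}M_\odot$ and $v=137.3\pm11.5$ km/s, so $G_NM/v^2\approx3$ kpc. We adopt $\ell=6$ kpc in Equation~(\ref{eq:flat}), which leaves a margin of a factor of two. For the cosmic density we write
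\begin{equation}
X(z)=\frac{\omega_m(1+z)^3+\omega_r(1+z)^4}{(2998\ {\rm Mpc})^2},\qquad\omega_r=4.2\times10^{-5}.
\end{equation}
Baryons alone have $\omega_m\le0.025$. We also consider $\omega_m=0.15$, which allows for a full amount of dark matter that does not gather in galaxies. Lower densities only raise $Y$. The resulting values are listed in Table~\ref{tab}.

\begin{table}[h]
\caption{The function $Y$ of Equation~(\ref{eq:RH}), in kpc and rounded down, for $\ell=6$ kpc and $R_2=300$ kpc. The last row is the Hubble radius for the area law.}
\label{tab}
\setlength{\tabcolsep}{2.5mm}
\begin{tabular}{lccccccc}
\toprule
$1+z$ & 1500 & 2000 & 2500 & 3000 & 3500 & 4000 & 4500\\
\midrule
$Y$, $\omega_m=0.025$ & 291 & 275 & 249 & 213 & 172 & 134 & 101\\
$Y$, $\omega_m=0.15$ & 279 & 252 & 214 & 171 & 131 & 98 & 73\\
$X^{-1/2}$, $\omega_m=0.15$ & 112 & 69 & 47 & 35 & 27 & 21 & 17\\
\bottomrule
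\end{tabular}
\end{table}

The sound horizon at the drag epoch is $r_d=\int_{z_d}^\infty c_s\,dz/H$. We keep only the range $1300\le1+z\le4500$, where baryons and photons are still tightly coupled.\footnote{At $1+z=1300$ the Saha ionization fraction, which does not depend on $H$, is about $0.2$. The photon mean free path is then about 6 kpc, far below the Hubble radius required by Equation~(\ref{eq:RH}).} With $\omega_b\le0.025$ and $\omega_\gamma=2.47\times10^{-5}$, in this range
\begin{equation}
c_s=\Big[3+\frac{9\omega_b}{4\omega_\gamma(1+z)}\Big]^{-1/2}>0.458 .
\end{equation}
Since $Y$ decreases with $z$, the right-endpoint sum over Table~\ref{tab} is a lower bound on $\int Y dz$. It equals 630 Mpc for $\omega_m=0.025$ and 525 Mpc for $\omega_m=0.15$. A source of size $b=20$ kpc subtracts $3200\times30$ kpc $=96$ Mpc. For every entropy--area relationship that satisfies Equation~(\ref{eq:flat}), we obtain
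\begin{equation}
\boxed{\;
\begin{array}{lcc}
 & b=0 & b=20\ {\rm kpc}\\
\omega_m\le0.025:\quad & r_d>288\ {\rm Mpc},\quad & r_d>244\ {\rm Mpc},\\
\omega_m\le0.15:\quad & r_d>240\ {\rm Mpc},\quad & r_d>196\ {\rm Mpc}.
\end{array}\;}
\label{eq:result3}
\end{equation}
The baryon acoustic ruler has been measured from low-redshift data alone, without a model of the early universe, with the result $142.8\pm3.7$ Mpc~\cite{heavens}. All four bounds exceed it by a wide margin. The second row shows that the conflict is caused by the entropy and not merely by the absence of dark matter. In particular, the model of Equation~(\ref{eq:SM}) is excluded once it is fitted to these galaxies.

\section{Discussion and Final Remarks}
\label{sec:disc}

We have extended both conclusions of~\cite{source} from single models to entire classes.

For ungravity, Equation~(\ref{eq:result1}) holds for all $d_U>1$, all lengths, either sign, and any number of sectors of that sign. It does not use the relation $\Lambda_{eff}\sim R_G^{-2}$. The authors of~\cite{source} caution that ephemeris residuals are fitted within GR and so give estimates rather than strict constraints. That caution applies to the number in Equation~(\ref{eq:result1}), but not to the exclusion. By Equation~(\ref{eq:Ombound}), $\Omega_U=0.7$ requires $\eta_0>0.033$, and the perihelion of Mars would then shift by more than $5^\circ$ per revolution. We have not treated sectors of opposite signs, and we do not claim a better limit on $R_G$ at $d_U=3/2$.

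For entropic gravity, planets alone rule out flat rotation curves when the entropy slope is concave, and Equation~(\ref{eq:SM}) shows that they cannot do so in general. Equation~(\ref{eq:result3}) closes the gap without assuming any functional form. The acoustic scale has been used before to constrain particular entropic corrections~\cite{koivisto}. It is also well known that a force linear in the mass and modified at a fixed length conflicts with the scaling relations of galaxies~\cite{aguirre}. Our argument is independent of that objection, because it needs galaxies of only one mass. As far as we know, the sum rule~(\ref{eq:sum}) is new.

Equation~(\ref{eq:result3}) rests on three physical assumptions. First, one function $S(A)$ governs both the force~(\ref{eq:force}) and the Friedmann equation~(\ref{eq:fried}). This leaves out other prescriptions for either equation, as well as entropies whose parameters change from system to system, as suggested in~\cite{benkrane}. Second, the speeds inferred from lensing are those the force law must reproduce. Third, the observed acoustic ruler is the sound horizon.

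One possibility left open in~\cite{source} survives. A volumetric term that becomes important only near the present Hubble radius satisfies Equation~(\ref{eq:result2}) and has a negligible effect on galaxies. It can be tested only with cosmological data.

\end{document}
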